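\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PV}{P.V.}

\title[Nonexistence in domains of arbitrary topology]{Pohozaev inequalities and nonexistence for the fractional $p\,$-Laplacian in domains of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
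\begin{abstract}
We prove nonexistence results for the supercritical fractional $p\,$-Laplace equation, $1<p\le2$, in domains which need not be star-shaped or contractible. No sign condition is imposed on the solutions. A thin neighborhood of any $k$-dimensional polyhedron carries no nontrivial bounded solution once the growth exponent $m$ exceeds the critical Sobolev exponent of dimension $N-k$, while below this exponent tubes around spheres do carry solutions. In an arbitrary bounded $C^1$ domain there is no nontrivial bounded solution if $\frac1p-\frac1m\ge Cs$, where $C$ depends only on the domain and on $p$. The proofs rest on a coercivity estimate for the nonlocal Pohozaev form, whose kernel changes sign.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

The identity of Pohozaev (cf.~\cite{P65}) shows that the Dirichlet problem for $-\Delta u=|u|^{m-2}u$ has only the zero solution in a star-shaped domain when $m$ is supercritical. In the opposite direction, Bahri and Coron (cf.~\cite{BC88}) proved that nontrivial $\mathbb Z_2$-homology forces the existence of a solution at the critical exponent. Rabinowitz asked whether topology also forces existence above that exponent (cf.~\cite{B86}). Passaseo (cf.~\cite{Pa93,Pa95}) answered in the negative: tubes around a round $k$-sphere have no nontrivial solution if $m\ge 2(N-k)/(N-k-2)$, $k\le N-3$, and this exponent is optimal. Other topologies and thin tubes around submanifolds were treated in \cite{CFP13,PPS14,MP}.

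For the fractional Laplacian, nonexistence in star-shaped domains is due to Fall and Weth (cf.~\cite{FW12}) for positive solutions and to Ros-Oton and Serra (cf.~\cite{RS14,RS15}) in general. Existence at the critical exponent in domains with a small hole was proved in \cite{SSS15}. Djitte, Fall and Weth (cf.~\cite{DFW}) obtained the Pohozaev identity for general vector fields. By estimating its kernel pointwise, they deduced nonexistence in certain domains which are not star-shaped. Recently, Ortega (cf.~\cite{O26}) proved the identity for the fractional $p\,$-Laplacian and general vector fields when $s>\frac12-\frac1p$, and applied it to star-shaped domains.

The purpose of this work is to answer the question of Rabinowitz for these operators. For $1<p\le2$ we reach the fractional counterpart of Passaseo's exponent, and we do so for every polyhedron. We also show that star-shapedness can be dropped altogether when $s$ is small. We have not found these statements in the literature even for $p=2$.

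Throughout the paper $N\ge2$, $0<s<1$, $1<p<\infty$ and $\Omega\subset\R^N$ is open and bounded. We write
\[
 \sigma=sp,\qquad K(z)=|z|^{-N-\sigma},\qquad J(t)=|t|^{p-2}t,\qquad \delta u=u(x)-u(y).
\]
Unless otherwise indicated, double integrals are taken over $\R^{2N}$ with respect to $dx\,dy$, and kernels are evaluated at $z=x-y$. Thus $[u]^p=\iint|\delta u|^pK$ is the Gagliardo energy. We denote by $W^{s,p}_0(\Omega)$ the space of those $u\in L^p(\R^N)$ which have finite energy and vanish a.e.\ outside $\Omega$. We study the problem
\begin{equation}\tag{$P$}\label{P}
 \begin{cases}
 (-\Delta)^s_pu=f(u)&\text{in }\Omega,\\
 u=0&\text{in }\Omega^c,
 \end{cases}
 \qquad\qquad (-\Delta)^s_pu(x)=2\PV\int_{\R^N}J(\delta u)K\,dy .
\end{equation}
By a \emph{bounded solution} we mean a function $u\in W^{s,p}_0(\Omega)\cap L^\infty(\Omega)$ with
\begin{equation}\label{weak}
 \iint J(\delta u)\,\delta\varphi\,K=\int_\Omega f(u)\varphi\,dx\qquad\text{for all }\varphi\in W^{s,p}_0(\Omega).
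\end{equation}
Set $F(t)=\int_0^tf$. For some $m>p$, the nonlinearity is assumed to satisfy
\begin{equation}\tag{$H_m$}\label{H}
 f\in C^{0,1}_{\mathrm{loc}}(\R),\qquad tf(t)\ge mF(t)\quad\text{for all }t\in\R .
\end{equation}
This covers $f(t)=|t|^{q-2}t$ for every $q\ge\max\{m,2\}$. The hypothesis is unchanged when $f$ is multiplied by a positive number, so the normalization of the operator plays no role. It is convenient to introduce the ``dimension'' $\kappa>0$ in which $m$ would be critical,
\begin{equation}\label{kappa}
 \frac1p-\frac1m=\frac s\kappa .
\end{equation}

\noindent\textbf{Sketch of the proof.}
Let $X\in C_c^\infty(\R^N;\R^N)$ have flow $\Phi_t$. We call $\Omega$ \emph{$X$-star-shaped} if $\Phi_{-t}(\Omega)\subset\Omega$ for all $t\ge0$. This is the case if $\partial\Omega$ is $C^1$ and $X\cdot\nu>0$, where $\nu$ is the outer normal. On such a set, solutions satisfy the Pohozaev inequality
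\begin{equation}\label{poh}
 \frac1p\iint|\delta u|^pL_XK\le\int_\Omega F(u)\dv X\,dx,
\end{equation}
where
\[
 L_X(x,y)=\dv X(x)+\dv X(y)-(N+\sigma)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
Everything depends on a lower bound for the left side. Put
\[
 \lambda_X(x)=\max_{|e|=1}DX(x)e\cdot e .
\]
Near the diagonal, the best pointwise lower bound for $L_X$ is $2\dv X-(N+\sigma)\lambda_X$. For the dilation of $N-k$ variables this equals $N-2k-\sigma$. It is negative already for a solid torus in $\R^3$.

We show that, after integration and up to lower order terms, $L_X$ behaves as if it were bounded below by
\[
 \dv X-\sigma\lambda_X ,
\]
which equals $N-k-\sigma$ in the same example. For $p=2$ and linear $X$, this is a statement about a Fourier symbol. For $p<2$, the energy of $u$ is a superposition of the quadratic energies of the functions $e^{i\tau u}-1$, so the inequality persists. General fields are reached by writing a variable matrix as a positive combination of constant ones.

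The lower order terms are negligible if either $|\Omega|$ or $s$ is small. It then remains to construct fields with $\dv X>\kappa\lambda_X$. Near a polyhedron we do this by gluing the normal dilations of its faces with logarithmic cutoffs.

For a compact set $\Gamma$ let $\Gamma_\varepsilon=\{x:\dist(x,\Gamma)<\varepsilon\}$. A polyhedron is the union of the simplices of a finite simplicial complex in $\R^N$. Our main results are the following.

\begin{theorem}\label{thm:thin}
Let $1<p\le2$ and $0<s<1$. Let $\Gamma\subset\R^N$ be a polyhedron, or a compact smooth submanifold without boundary, of dimension $k\le N-1$. Assume that
\begin{equation}\label{range}
 sp<N-k\qquad\text{and}\qquad m>\frac{p(N-k)}{N-k-sp}.
\end{equation}
There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and every $f$ satisfying \eqref{H}, the only bounded solution of \eqref{P} in $\Gamma_\varepsilon$ is $u=0$. There are also bounded open sets with $C^\infty$ boundary, homotopy equivalent to $\Gamma$, with the same property.
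\end{theorem}

\begin{theorem}\label{thm:all}
Let $1<p\le2$ and let $\Omega$ be any bounded open set with $C^1$ boundary. There is $C_0=C_0(\Omega,p)$ such that, whenever
\begin{equation}\label{small}
 \frac1p-\frac1m\ge C_0\,s
\end{equation}
and $f$ satisfies \eqref{H}, the only bounded solution of \eqref{P} is $u=0$.
\end{theorem}

Condition \eqref{range} says that $\kappa<N-k$. If $\kappa>N-k$, tubes around a round $k$-sphere carry a nontrivial bounded solution for $f(t)=|t|^{m-2}t$ (Proposition~\ref{prop:existence}). Hence the exponent in \eqref{range} is optimal whenever it exceeds $2$, in particular for the fractional Laplacian. Likewise, the order of $s$ in \eqref{small} is the natural one, since $m$ is subcritical for $\frac1p-\frac1m<\frac sN$.

For example, take $p=2$. Thin handlebodies in $\R^3$, of any genus, have no nontrivial bounded solution when $m>2/(1-s)$. If $sp<1$, no diffeomorphism type forces existence above the exponent $p/(1-sp)$ (Corollary~\ref{cor:isotopy}).

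Our results are not complete in two respects. We do not treat equality in \eqref{range}. For $p>2$ we only obtain a larger exponent, and only in the range of $s$ covered by \cite{O26} (Corollary~\ref{cor:large-p}).

\textbf{Organization of the paper.}
Section~\ref{sec:inequality} contains the proof of \eqref{poh} on arbitrary $X$-star-shaped sets and the positivity statement for constant matrices. Section~\ref{sec:coercivity} gives the coercivity estimate and a general nonexistence criterion. The vector fields are built in Section~\ref{sec:fields}, where we prove the main results and discuss their optimality.

\section{The Pohozaev inequality and the directional energy}\label{sec:inequality}

We begin with \eqref{poh}. The comparison of $u$ with $u\circ\Phi_h$ through the remainders $R_h$ and $T_h$ is taken from \cite{O26}. Since we need only the sign of the boundary term, for $p\le2$ we can avoid all regularity theory.

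\begin{proposition}\label{prop:poh}
Let $1<p\le2$, $f\in C^{0,1}_{\mathrm{loc}}(\R)$ and $X\in C_c^\infty(\R^N;\R^N)$. If $\Omega$ is $X$-star-shaped, every bounded solution of \eqref{P} satisfies \eqref{poh}.
\end{proposition}
\begin{proof}
We may assume $M=\|u\|_\infty>0$. For $0<h<1$ let $u_h=u\circ\Phi_h$ and $D_h=u_h-u$. The map $\Phi_h$ is bi-Lipschitz and $u_h=0$ a.e.\ outside $\Phi_{-h}(\Omega)\subset\Omega$. Hence $D_h\in W^{s,p}_0(\Omega)$. Set
\begin{align*}
 R_h&=\iint\Bigl(\frac{|\delta u_h|^p-|\delta u|^p}{p}-J(\delta u)\,\delta D_h\Bigr)K,\\
 T_h&=\int_\Omega\bigl(F(u_h)-F(u)-f(u)D_h\bigr)\,dx .
\end{align*}
Let $j_h=\det D\Phi_h$ and $K_h(x,y)=j_h(x)j_h(y)K(\Phi_h(x)-\Phi_h(y))$. We use \eqref{weak} with $\varphi=D_h$ and change variables to get
\[
 R_h-T_h=\frac1p\iint|\delta u|^p(K_{-h}-K)-\int_\Omega F(u)(j_{-h}-1)\,dx .
\]
We have $|K_{-h}-K|\le ChK$ and $(K_{-h}-K)/h\to-L_XK$. By dominated convergence,
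\begin{equation}\label{variation}
 \lim_{h\downarrow0}\frac{R_h-T_h}{h}=\int_\Omega F(u)\dv X\,dx-\frac1p\iint|\delta u|^pL_XK .
\end{equation}
By convexity $R_h\ge0$, so it suffices to prove that $T_h=o(h)$.

Since $p\le2$, we have $J'\ge(p-1)(2M)^{p-2}$ a.e.\ on $[-2M,2M]$. Taylor's formula and Plancherel's theorem give
\[
 R_h\ge c\iint|\delta D_h|^2K=c'\int_{\R^N}|\xi|^\sigma|\widehat{D_h}(\xi)|^2\,d\xi,
 \qquad |T_h|\le C\|D_h\|_2^2 .
\]
Low frequencies are controlled by
\[
 |\widehat{D_h}(\xi)|=\Bigl|\int_\Omega u(y)\bigl(e^{-i\xi\cdot\Phi_{-h}(y)}j_{-h}(y)-e^{-i\xi\cdot y}\bigr)dy\Bigr|\le Ch(1+|\xi|).
\]
Splitting $\|\widehat{D_h}\|_2^2$ at $|\xi|=\Lambda$, we find for every $\Lambda>0$
\begin{equation}\label{Th}
 |T_h|\le C\Lambda^{-\sigma}R_h+C_\Lambda h^2 .
\end{equation}
Take first $\Lambda$ with $C\Lambda^{-\sigma}\le\frac12$. Then \eqref{variation} shows that $R_h=O(h)$. Going back to \eqref{Th}, we get $\limsup_{h\downarrow0}|T_h|/h\le C'\Lambda^{-\sigma}$ for all $\Lambda$, as required.
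\end{proof}

To a symmetric matrix $B$ we associate the even kernel
\begin{equation}\label{KB}
 K_B(z)=\Bigl((N+\sigma)\frac{Bz\cdot z}{|z|^2}-\tr B\Bigr)K(z).
\end{equation}
It changes sign when $B$ has rank one. Nevertheless, the corresponding energy is nonnegative.

\begin{lemma}\label{lem:positive}
Let $1<p\le2$ and let $B$ be positive semidefinite. Then
\[
 \iint|\delta v|^pK_B\ge0\qquad\text{for all }v\in W^{s,p}(\R^N).
\]
\end{lemma}
\begin{proof}
As $0<\sigma<2$, there is $\gamma>0$ with $\int(1-\cos(\xi\cdot z))K(z)\,dz=\gamma|\xi|^\sigma$. Replacing $\xi$ by $e^{tB}\xi$ and changing variables, we obtain
\[
 \int_{\R^N}(1-\cos(\xi\cdot z))\,e^{-t\tr B}K(e^{-tB}z)\,dz=\gamma|e^{tB}\xi|^\sigma .
\]
For $|t|\le1$ the $t$-derivative of the kernel is bounded by $CK(z)$. Differentiation at $t=0$ yields, for $\xi\ne0$,
\[
 \int_{\R^N}(1-\cos(\xi\cdot z))K_B(z)\,dz=\gamma\sigma|\xi|^{\sigma-2}B\xi\cdot\xi\ge0 .
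\]
Since $|K_B|\le CK$, the theorems of Plancherel and Fubini give
\begin{equation}\label{quadratic}
 \iint|\delta w|^2K_B\ge0\qquad\text{if }w\in L^2(\R^N;\mathbb C)\text{ and }\iint|\delta w|^2K<\infty .
\end{equation}
This settles the case $p=2$.

For $p<2$ we use the formula behind Schoenberg's embedding theorem (cf.~\cite{S38}),
\[
 |t|^p=c_p\int_0^\infty|e^{i\tau t}-1|^2\,\frac{d\tau}{\tau^{1+p}},\qquad c_p>0 .
\]
It follows by scaling, the integral being convergent for $0<p<2$. Let $w_\tau=e^{i\tau v}-1$. Then $|w_\tau|^2\le2^{2-p}\tau^p|v|^p$, so $w_\tau\in L^2$, and
\[
 |\delta v|^p=c_p\int_0^\infty|\delta w_\tau|^2\,\frac{d\tau}{\tau^{1+p}} .
\]
By Tonelli's theorem, $\iint|\delta w_\tau|^2K$ is integrable against $\tau^{-1-p}d\tau$, hence finite for a.e.\ $\tau$. We apply \eqref{quadratic} to $w_\tau$ and integrate in $\tau$.
\end{proof}

\section{Coercivity of the Pohozaev form}\label{sec:coercivity}

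In this section we fix a compact set $Q$ and a field $X\in C_c^\infty(\R^N;\R^N)$, and we put $g=\dv X$ and $R=1+\diam Q$. We consider open sets $\Omega\subset Q$ and functions $u\in W^{s,p}_0(\Omega)$. Constants denoted by $C$ may depend on $N,p,Q,X$ and on the function $\ell$ introduced below. They do not depend on $s$, $m$, $f$, $\Omega$ or $u$.

Let $\vartheta=1$ in $\Omega$ and $\vartheta=2$ in $\Omega^c$. If $G$ is integrable, symmetric in $x,y$, and zero on $\Omega^c\times\Omega^c$, then
\begin{equation}\label{fold}
 \iint G=\int_\Omega\int_{\R^N}\vartheta(y)G(x,y)\,dy\,dx .
\end{equation}
In particular, the energy density
\[
 e_u(x)=\int_{\R^N}\vartheta(y)|\delta u|^pK\,dy,\qquad x\in\Omega,
\]
has integral $[u]^p$ over $\Omega$. All errors will be measured by
\[
 \E(u)=\frac{\|u\|_p^p}{1-s}+\iint_{|z|<R}|\delta u|^{p-1}\bigl(|u(x)|+|u(y)|\bigr)|z|\,K .
\]

The first lemma freezes the coefficients at the point $x$. The tail of $K$ has mass of order $1/s$, so we need a cancellation to keep the constants independent of $s$.

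\begin{lemma}\label{lem:freeze}
Let $1<p<\infty$ and write $\theta=z/|z|$. Then
\begin{gather}
 \Bigl|\iint|\delta u|^pL_XK-\int_\Omega\int_{\R^N}\vartheta(y)|\delta u|^p\bigl(2g(x)-(N+\sigma)DX(x)\theta\cdot\theta\bigr)K\,dy\,dx\Bigr|\le C\E(u),\label{freeze}\\
 \Bigl|\iint J(\delta u)\,\delta(gu)\,K-\int_\Omega g\,e_u\,dx\Bigr|\le C\E(u).\label{multiplier}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{fold}, the difference in \eqref{freeze} equals $\int_\Omega\int\vartheta|\delta u|^p\,r\,K\,dy\,dx$, where
\[
 r(x,y)=\Bigl[g(y)-(N+\sigma)\frac{(X(x)-X(y))\cdot\theta}{|z|}\Bigr]+\Bigl[(N+\sigma)DX(x)\theta\cdot\theta-g(x)\Bigr].
\]
Taylor's formula gives $|r|\le C|z|$. Hence the region $|z|<R$ contributes at most $C\E(u)$ in absolute value.

If $x\in\Omega$ and $|z|\ge R$, then $y\notin\Omega$, and $\vartheta(y)|\delta u|^p=2|u(x)|^p$ does not depend on $y$. The first bracket is bounded by $C/|z|$ because $X$ has compact support. The second depends on $y$ only through $\theta$, and its mean over the unit sphere is $\sigma g(x)/N$. Since $\int_{|z|\ge R}K\,dz\le|\mathbb S^{N-1}|/\sigma$, we get
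\[
 \Bigl|\int_{|z|\ge R}r\,K\,dy\Bigr|\le C .
\]
This proves \eqref{freeze}.

For \eqref{multiplier}, use \eqref{fold} and $\delta(gu)=g(x)\delta u+u(y)\delta g$. The first summand produces $\int_\Omega g\,e_u$. The second vanishes unless $y\in\Omega$. In that case $|z|<R$ and $|u(y)\delta g|\le C|u(y)||z|$.
\end{proof}

To use Lemma~\ref{lem:positive} with variable coefficients we need a decomposition of the kind introduced by Nash (cf.~\cite{N54}).

\begin{lemma}\label{lem:decomposition}
Let $B(x)$ be a smooth symmetric matrix field which is positive definite on $Q$. There are finitely many constant positive definite matrices $B_j$ and bounded Lipschitz functions $b_j\ge0$ on $\R^N$ such that $B(x)=\sum_jb_j(x)^pB_j$ for $x\in Q$.
\end{lemma}
\begin{proof}
Given $x_0\in Q$, take a small full-dimensional simplex with barycenter $B(x_0)$ in the affine space of symmetric matrices of trace $\tr B(x_0)$. Its vertices $A_i$ are positive definite and form a basis of the symmetric matrices. The coordinates $a_i(x)$ of $B(x)$ in this basis are smooth, and they are positive in a ball around $x_0$.

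Cover $Q$ by finitely many such balls, indexed by $l$. Take smooth $\chi_l\ge0$, compactly supported in them, with no common zero on $Q$. The functions $\zeta_l=\chi_l(\sum_{l'}\chi_{l'}^p)^{-1/p}$ are Lipschitz on $Q$, and there $B=\sum_{l,i}(\zeta_la_{l,i}^{1/p})^pA_{l,i}$. Finally, extend each $\zeta_la_{l,i}^{1/p}$ from $Q$ to a bounded nonnegative Lipschitz function.
\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:coercive}
Let $1<p\le2$ and let $\ell$ be a smooth function with $\ell>\lambda_X$ on $Q$. Then
\begin{equation}\label{coercive}
 \iint|\delta u|^pL_XK\ge\int_\Omega(g-\sigma\ell)\,e_u\,dx-C\E(u).
\end{equation}
\end{proposition}
\begin{proof}
The matrix $B=\ell I-\frac12(DX+DX^T)$ is positive definite on $Q$ and $\tr B=N\ell-g$. By \eqref{KB},
\[
 \bigl(2g(x)-(N+\sigma)DX(x)\theta\cdot\theta\bigr)K=\bigl(g(x)-\sigma\ell(x)\bigr)K+K_{B(x)} .
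\]
The kernel $K_B$ is linear in $B$. In view of \eqref{freeze} and Lemma~\ref{lem:decomposition}, it suffices to show that, for each $j$,
\begin{equation}\label{piece}
 \int_\Omega\int_{\R^N}\vartheta(y)\,|b_j(x)\delta u|^pK_{B_j}\,dy\,dx\ge-C\E(u).
\end{equation}
The function $v=b_ju$ belongs to $W^{s,p}_0(\Omega)$ and $\delta v=b_j(x)\delta u+u(y)\delta b_j$. Let $x\in\Omega$. If $y\notin\Omega$, then $\delta v=b_j(x)\delta u$. If $y\in\Omega$, then $|z|<R$ and
\[
 \bigl||\delta v|^p-|b_j(x)\delta u|^p\bigr|\le C|\delta u|^{p-1}|u(y)||z|+C|u(y)|^p|z|^p .
\]
Moreover $|K_{B_j}|\le CK$ and $\int_{|z|<R}|z|^pK\,dz\le C/(1-s)$. By \eqref{fold}, the left side of \eqref{piece} therefore differs from $\iint|\delta v|^pK_{B_j}$ by at most $C\E(u)$. The last integral is nonnegative by Lemma~\ref{lem:positive}.
\end{proof}

We now check that $\E(u)$ is of lower order when $|\Omega|$ or $s$ is small.

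\begin{lemma}\label{lem:error}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] For every $s\in(0,1)$ and $\eta>0$ there is $\mu>0$ such that $\E(u)\le\eta[u]^p$ if $|\Omega|<\mu$.
\item[(ii)] If $\sigma\le\frac12$, then $\E(u)\le C\sigma[u]^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be the radius of a ball of volume $|\Omega|$. As $K$ is radially decreasing,
\[
 \int_{\Omega^c}K(x-y)\,dy\ge\int_{|z|>\rho}K\,dz=\frac{|\mathbb S^{N-1}|}{\sigma\rho^\sigma}.
\]
Keeping only the pairs in $\Omega\times\Omega^c$ in the energy, we obtain
\begin{equation}\label{poincare}
 \|u\|_p^p\le C\sigma\rho^\sigma[u]^p .
\end{equation}
By H\"older's inequality, the double integral in $\E(u)$ is at most $C(1-s)^{-1/p}[u]^{p-1}\|u\|_p$. Together with \eqref{poincare}, this gives (i). If $\sigma\le\frac12$, then $s\le\frac12$ and $\int_{|z|<R}|z|K\,dz\le C$. Using $|\delta u|\le|u(x)|+|u(y)|$ we get $\E(u)\le C\|u\|_p^p$, and (ii) follows from \eqref{poincare}.
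\end{proof}

\begin{proposition}\label{prop:criterion}
Let $1<p\le2$, let $\kappa$ be given by \eqref{kappa}, and assume $\dv X>0$ on $Q$.
\begin{enumerate}
\item[(i)] Fix $s$ and $m$, and suppose that $\dv X>\kappa\lambda_X$ on $Q$. There is $\mu>0$ such that \eqref{P} has no nontrivial bounded solution if $f$ satisfies \eqref{H} and $\Omega\subset Q$ is $X$-star-shaped with $|\Omega|<\mu$.
\item[(ii)] There is $\kappa_0>0$, depending only on $N,p,Q,X$, such that \eqref{P} has no nontrivial bounded solution if $\kappa\le\kappa_0$, $f$ satisfies \eqref{H} and $\Omega\subset Q$ is $X$-star-shaped.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $u$ be a bounded solution. We use successively Proposition~\ref{prop:poh}, the hypothesis \eqref{H} with $g>0$, and \eqref{weak} with $\varphi=gu$:
\begin{equation}\label{chain}
 \iint|\delta u|^pL_XK\le p\int_\Omega gF(u)\,dx\le\frac pm\int_\Omega g\,uf(u)\,dx=\frac pm\iint J(\delta u)\,\delta(gu)\,K .
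\end{equation}
Since $1-p/m=\sigma/\kappa$ and $p/m<1$, the estimates \eqref{multiplier} and \eqref{coercive} give
\begin{equation}\label{basic}
 \sigma\int_\Omega\Bigl(\frac g\kappa-\ell\Bigr)e_u\,dx\le C\E(u)
\end{equation}
for any smooth $\ell$ with $\ell>\lambda_X$ on $Q$.

In case (i), take $\ell=g/\kappa-\eta$ with a small constant $\eta>0$. Then \eqref{basic} reads $\sigma\eta[u]^p\le C\E(u)$. By Lemma~\ref{lem:error}(i), this forces $u=0$ when $|\Omega|$ is small.

In case (ii), take the constant $\ell=1+\max_Q\lambda_X$ and assume $\kappa\le\frac12$. Then $\sigma<\kappa\le\frac12$. We apply Lemma~\ref{lem:error}(ii) and divide \eqref{basic} by $\sigma$ to get
\[
 \Bigl(\frac{\min_Qg}{\kappa}-\ell\Bigr)[u]^p\le C[u]^p .
\]
As $C$ is independent of $s$ and $m$, this forces $u=0$ when $\kappa$ is small.
\end{proof}

\section{Expanding vector fields and nonexistence}\label{sec:fields}

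Near a submanifold, the natural field is the dilation of the normal spaces. The next lemma shows that the singularities of a polyhedron cause an arbitrarily small loss.

\begin{lemma}\label{lem:field}
Let $\Gamma$ be as in Theorem~\ref{thm:thin} and let $d=\dist(\cdot,\Gamma)$. For every $\eta>0$ there are $X\in C_c^\infty(\R^N;\R^N)$ and $\varepsilon_1>0$ such that, on $Q=\{d\le\varepsilon_1\}$,
\begin{equation}\label{field-bounds}
 \dv X\ge N-k-\eta,\qquad\lambda_X\le1+\eta,
\end{equation}
and
\begin{equation}\label{radial}
 X(x)\cdot(x-y)=d(x)^2\qquad\text{whenever }y\in\Gamma\text{ and }|x-y|=d(x).
\end{equation}
In particular, $d(\Phi_{-t}(x))\le e^{-t}d(x)$ for $x\in Q$ and $t\ge0$.
\end{lemma}
\begin{proof}
The last assertion follows from \eqref{radial}. Indeed, comparison with a fixed nearest point shows that the upper right derivative of $d^2$ along $-X$ is at most $-2d^2$.

If $\Gamma$ is a submanifold, let $X(x)=x-\pi(x)$ near $\Gamma$, where $\pi$ is the nearest point projection. Then \eqref{radial} is clear. On $\Gamma$ the matrix $DX$ is an orthogonal projection of rank $N-k$, so \eqref{field-bounds} holds nearby. From now on $\Gamma$ is a polyhedron.

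\emph{1. The field of one simplex.}
List the closed simplices of the complex, including all faces, as $S_1,\dots,S_n$ in order of nondecreasing dimension. Let $\pi_i$ be the orthogonal projection onto the affine hull of $S_i$, and let $Y_i(x)=x-\pi_i(x)$. The matrix $DY_i$ is an orthogonal projection of rank at least $N-k$. Let $\Gamma^i$ be the union of the simplices which do not contain $S_i$, and set
\[
 U_i=\{x:\dist(x,S_i)<\dist(x,\Gamma^i)\},
\]
with $\dist(x,\emptyset)=\infty$. This open set contains the relative interior of $S_i$.

Let $x\in U_i$ and let $y$ be a nearest point of $\Gamma$. Then $y\notin\Gamma^i$, so $y$ lies in the relative interior of a simplex $S\supset S_i$. By minimality, $x-y$ is orthogonal to the affine hull of $S$, which contains $y$ and $\pi_i(x)$. Therefore
\begin{equation}\label{radial-i}
 Y_i(x)\cdot(x-y)=|x-y|^2+(y-\pi_i(x))\cdot(x-y)=d(x)^2 .
\end{equation}

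\emph{2. The cutoffs.}
Put $\eta'=\eta/(2n)$. We construct inductively $\theta_i\in C_c^\infty(U_i;[0,1])$ such that the open set
\[
 W_i=\bigcup_{j\le i}\operatorname{int}\{\theta_j=1\}
\]
contains $S_1\cup\dots\cup S_i$. Start with $W_0=\emptyset$. The proper faces of $S_i$ precede it in the list, so $S_i\setminus W_{i-1}$ is a compact subset of $U_i$. Take $\alpha_i\in C_c^\infty(U_i;[0,1])$ equal to one near this set. Then take $r_i>0$ so small that
\[
 r_i\Bigl(\|\nabla\alpha_i\|_\infty+\sum_{j<i}\|\nabla\theta_j\|_\infty\Bigr)\le\eta' .
\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,-2]$, $\chi=0$ on $[0,\infty)$ and $|\chi'|\le1$. Let $\beta_i(t)=\chi(\eta'\log(t/r_i))$, with $\beta_i(0)=1$. This function equals one near $0$, vanishes for $t\ge r_i$, and satisfies $|t\beta_i'(t)|\le\eta'$. We define $\theta_i=\alpha_i\,\beta_i(|Y_i|)$. Since $Y_i=0$ on $S_i$, we have $\theta_i=1$ near $S_i\setminus W_{i-1}$, which completes the induction.

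\emph{3. Gluing.}
Set
\[
 \zeta_i=\theta_i\prod_{j<i}(1-\theta_j),\qquad X=\sum_{i=1}^n\zeta_iY_i .
\]
Then $\sum_i\zeta_i=1-\prod_i(1-\theta_i)=1$ on $W_n\supset\Gamma$. Choose $\varepsilon_1$ so that $Q\subset W_n$. As $\zeta_i$ is supported in $U_i$, \eqref{radial} follows from \eqref{radial-i}. On the support of $\zeta_i$ we have $|Y_i|\le r_i$, so
\[
 |Y_i||\nabla\zeta_i|\le|Y_i|\,\bigl|\beta_i'(|Y_i|)\bigr|+r_i\Bigl(|\nabla\alpha_i|+\sum_{j<i}|\nabla\theta_j|\Bigr)\le2\eta' .
\]
Now $DX=\sum_i\zeta_iDY_i+\sum_iY_i\otimes\nabla\zeta_i$. On $Q$, the first sum is a convex combination of orthogonal projections of rank at least $N-k$. The norm and the trace of the second are at most $2n\eta'=\eta$ in absolute value. This proves \eqref{field-bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By \eqref{range} we have $\kappa<N-k$. Choose $\eta>0$ with $N-k-\eta>\kappa(1+\eta)$, and take $X$ and $Q$ from Lemma~\ref{lem:field}. Then $\dv X>0$ and $\dv X>\kappa\lambda_X$ on $Q$. For $\varepsilon\le\varepsilon_1$ the set $\Gamma_\varepsilon\subset Q$ is $X$-star-shaped, and $|\Gamma_\varepsilon|\to0$ as $\varepsilon\to0$. Proposition~\ref{prop:criterion}(i) gives the first assertion.

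To obtain smooth sets, let $d_r$ be a mollification of $d$ at scale $r$. For $2\varepsilon<\varepsilon_1$ and $r<\varepsilon/2$ put
\begin{equation}\label{smooth}
 \Omega_\varepsilon=\{d_r<\varepsilon\},\qquad\text{so that}\qquad\Gamma_{\varepsilon/2}\subset\Omega_\varepsilon\subset\Gamma_{3\varepsilon/2}.
\end{equation}
By \eqref{radial}, $X\cdot\nabla d=d$ a.e.\ in $Q$. Since $X$ and $d$ are Lipschitz, $X\cdot\nabla d_r=\varepsilon+O(r)$ on $\{d_r=\varepsilon\}$. For small $r$, the boundary of $\Omega_\varepsilon$ is therefore smooth and $X\cdot\nu>0$ on it. Proposition~\ref{prop:criterion}(i) applies to $\Omega_\varepsilon$ when $\varepsilon$ is small.

It remains to identify the homotopy type. For small $\varepsilon$ there is a retraction $\varrho:\Gamma_{2\varepsilon}\to\Gamma$. For large $T$, the points $x\in\Phi_{-T}(\Omega_\varepsilon)$ are so close to $\Gamma$ that the segments $[x,\varrho(x)]$ lie in $\Omega_\varepsilon$. Thus $\varrho\circ\Phi_{-T}$ is homotopic to the identity of $\Omega_\varepsilon$. Its restriction to $\Gamma$ is homotopic to the identity of $\Gamma$ through the maps $\varrho\circ\Phi_{-t}$. Hence the inclusion $\Gamma\subset\Omega_\varepsilon$ is a homotopy equivalence.
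\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We construct $X\in C_c^\infty(\R^N;\R^N)$ with $X\cdot\nu>0$ on $\partial\Omega$ and $\dv X>0$ on $\overline\Omega$. The theorem then follows from Proposition~\ref{prop:criterion}(ii), with $Q=\overline\Omega$ and $C_0=1/\kappa_0$.

By mollifying a $C^1$ defining function, we find $\phi\in C_c^\infty(\R^N)$ with $\nabla\phi\cdot\nu>0$ on $\partial\Omega$. The field $Z=e^{t\phi}\nabla\phi$ points outward. For large $t$, its divergence $e^{t\phi}(t|\nabla\phi|^2+\Delta\phi)$ is positive near $\partial\Omega$.

We correct $Z$ inside each of the finitely many components $\Omega'$ of $\Omega$. By the divergence theorem, $\int_{\Omega'}\dv Z>0$. Choose $\chi\in C_c^\infty(\Omega';[0,1])$ equal to one outside a collar of $\partial\Omega'$. If the collar is thin enough, then $\dv Z>0$ on it and
\[
 c=\frac{\int\chi\dv Z\,dx}{\int\chi\,dx}>0 .
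\]
The function $\chi(c-\dv Z)\in C_c^\infty(\Omega')$ has zero integral. As $\Omega'$ is connected, it equals $\dv Y$ for some $Y\in C_c^\infty(\Omega';\R^N)$ (cf.~\cite[Section~III.3]{G11}). On $\overline{\Omega'}$ we get
\[
 \dv(Z+Y)=(1-\chi)\dv Z+c\chi>0 .
\]
Adding these corrections to $Z$ gives the required field.
\end{proof}

The next two propositions concern the optimality of \eqref{range}. The first is the usual existence argument by symmetry.

\begin{proposition}\label{prop:existence}
Let $1\le k\le N-1$, $\Gamma=\mathbb S^k\times\{0\}\subset\R^{k+1}\times\R^{N-k-1}$ and $0<\varepsilon<\frac12$. If $m>p$ and $\kappa>N-k$, then \eqref{P} with $f(t)=|t|^{m-2}t$ has a nontrivial bounded solution in $\Gamma_\varepsilon$.
\end{proposition}
\begin{proof}
Let $V$ be the space of $O(k+1)$-invariant functions in $W^{s,p}_0(\Gamma_\varepsilon)$. Write the points of $\Gamma_{3/4}$ as $x=((1+\xi_1)\omega,\xi_2,\dots,\xi_{N-k})$, with $\omega\in\mathbb S^k$ and $\xi$ in the ball $B_{3/4}\subset\R^{N-k}$. Each $u\in V$ has the form $u(x)=v(\xi)$. We have $|x-x'|^2\le|\xi-\xi'|^2+4|\omega-\omega'|^2$. Integrating only over $|\omega-\omega'|<|\xi-\xi'|$, we find
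\[
 \int_{\mathbb S^k}K(x-x')\,d\omega'\ge c\,|\xi-\xi'|^{-(N-k)-\sigma}.
\]
With \eqref{poincare}, this gives $\|v\|_{W^{s,p}(B_{3/4})}\le C[u]$. The exponent $m$ is subcritical in dimension $N-k$, so $V$ embeds compactly in $L^m$ (cf.~\cite{DPV12}). Hence $[\,\cdot\,]$ has a nonnegative minimizer on $\{w\in V:\|w\|_m=1\}$. Since $m\ne p$, a positive multiple $u$ of it satisfies \eqref{weak} for all $\varphi\in V$.

To prove boundedness, fix $t>0$ and let $u_j=(u-t(2-2^{-j}))_+\in V$ and $a_j=\|u_j\|_m^m$. Where $u_{j+1}>0$, we have $u\le2^{j+2}u_j$. Testing with $u_{j+1}$ yields
\[
 a_{j+1}^{p/m}\le C[u_{j+1}]^p\le C\int u^{m-1}u_{j+1}\,dx\le C2^{jm}a_j ,
\]
with $C$ independent of $t$ and $j$. As $m>p$, it follows that $a_j\to0$ if $a_0$ is small. This is the case for large $t$, so $u\le2t$. Finally, neither side of \eqref{weak} changes when a test function is replaced by its average over $O(k+1)$. Thus $u$ is a bounded solution.
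\end{proof}

The second proposition shows that, in the presence of $k$-dimensional homology, no choice of domain or field satisfies the hypothesis of Proposition~\ref{prop:criterion}(i) with $\kappa\ge N-k$.

\begin{proposition}\label{prop:obstruction}
Let $\Omega$ be smooth, bounded and $X$-star-shaped, and suppose that $H_k(\overline\Omega;\R)\ne0$ for some $1\le k\le N-1$. Then $\dv X\le(N-k)\lambda_X$ at some point of $\overline\Omega$.
\end{proposition}
\begin{proof}
Otherwise $\dv X-(N-k)\lambda_X\ge c>0$ on $\overline\Omega$. The trace of $DX$ on any $k$-plane is then at least $c$, so $\Phi_{-t}$ multiplies $k$-dimensional volumes in $\overline\Omega$ by at most $e^{-ct}$. By de Rham's theorem, there are a smooth $k$-cycle $\Sigma$ and a smooth closed $k$-form $\omega$ on $\overline\Omega$ with $\int_\Sigma\omega\ne0$. But $\int_\Sigma\omega=\int_{\Phi_{-t}(\Sigma)}\omega\to0$ as $t\to\infty$, a contradiction.
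\end{proof}

We close with two further consequences of the estimates.

\begin{corollary}\label{cor:isotopy}
Let $1<p\le2$, $sp<1$ and $m>p/(1-sp)$. Every bounded open set with $C^\infty$ boundary can be moved, by a smooth isotopy of $\R^N$, to one in which \eqref{P} has no nontrivial bounded solution for any $f$ satisfying \eqref{H}.
\end{corollary}
\begin{proof}
Here $\kappa<1$. Every component of the given set $\Omega$ has nonempty boundary. Hence there is a Morse function $\phi$ on $\overline\Omega$ with no critical point of index $N$, and with $\phi=0$ and $\nabla\phi\cdot\nu>0$ on $\partial\Omega$ (cf.~\cite[Theorem~8.1]{M65}).

We compose $\phi$ with diffeomorphisms supported near its critical points. By Sylvester's law of inertia, we can arrange that each Hessian there has only the eigenvalues $1$ and $-\eta$, where $\eta>0$ and $1-N\eta>\kappa$. The eigenvalue $1$ occurs at least once. Thus $\Delta\phi-\kappa\lambda_{\nabla\phi}>0$ at all critical points.

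Extend $\phi$ to a function in $C_c^\infty(\R^N)$ and let $X=e^{t\phi}\nabla\phi$. For large $t$,
\[
 \dv X-\kappa\lambda_X\ge e^{t\phi}\bigl(\Delta\phi-\kappa\lambda_{\nabla\phi}+(1-\kappa)t|\nabla\phi|^2\bigr)>0\qquad\text{on }\overline\Omega .
\]
Since $\lambda_X\ge\dv X/N$ and $\kappa<N$, we also have $\dv X\ge c>0$ on $\overline\Omega$. The sets $\Phi_{-T}(\Omega)\subset\Omega$ are $X$-star-shaped and have measure at most $e^{-cT}|\Omega|$. Proposition~\ref{prop:criterion}(i), with $Q=\overline\Omega$, applies to them for large $T$.
\end{proof}

For $p>2$ we do not have Lemma~\ref{lem:positive}. We use instead the pointwise bound on $L_X$, as in \cite{DFW}.

\begin{corollary}\label{cor:large-p}
Let $p>2$, $\frac12-\frac1p<s<1$, and let $\Gamma$ be as in Theorem~\ref{thm:thin}. Assume that
\[
 sp<N-2k\qquad\text{and}\qquad m>\frac{p(N-k)}{N-2k-sp}.
\]
There are smooth bounded open sets, homotopy equivalent to $\Gamma$, in which \eqref{P} has no nontrivial bounded solution for any $f$ satisfying \eqref{H}.
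\end{corollary}
\begin{proof}
The assumption on $m$ reads $(2-p/m)(N-k)>N+\sigma$. For small $\eta$, the field of Lemma~\ref{lem:field} thus satisfies $g>0$ and $(2-p/m)g-(N+\sigma)\lambda_X\ge c>0$ on $Q$. Let $\Omega=\Omega_\varepsilon$ be as in \eqref{smooth}, so that $X\cdot\nu>0$, and let $u$ be a bounded solution.

We use \cite[Theorem~1.1]{O26}. It states that, for $s>\frac12-\frac1p$, $C^2$ boundary and locally Lipschitz $f$, the quotient $\psi=u/\dist(\cdot,\partial\Omega)^s$ is continuous on $\overline\Omega$, and that the right side of \eqref{poh} minus the left side is a positive multiple of $\int_{\partial\Omega}|\psi|^pX\cdot\nu$. Hence \eqref{poh} holds, and so does \eqref{chain}. Lemma~\ref{lem:freeze} now gives
\[
 c[u]^p\le\int_\Omega\Bigl(\Bigl(2-\frac pm\Bigr)g-(N+\sigma)\lambda_X\Bigr)e_u\,dx\le C\E(u).
\]
By Lemma~\ref{lem:error}(i), $u=0$ when $\varepsilon$ is small.
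\end{proof}

\end{document}
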